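# Short proofs of the Goyal–Udwani theorems on online matching with stochastic rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

Goyal and Udwani proved that Perturbed Greedy is $(1-1/e)$-competitive for vertex-weighted online matching with decomposable success probabilities. We give a self-contained one-page proof. It uses no linear programming duality, no alternating paths, no coupling with the offline policy, and no result on deterministic matching. It also gives the bound against a stronger benchmark.

We then give a one-page potential argument for their second theorem, the ratio $0.596$ for small probabilities. It improves the error factor from $1-O(\sqrt p)$ to $1/(1+2p)$.

## 1. Problem and results

A finite bipartite graph $(I,T,E)$ has resources $i\in I$ with rewards $r_i$, and arrivals $T=\{1,\dots,m\}$. Arrival $t$ reveals its edges and their success probabilities $p_{it}$. The algorithm may then *offer* it one unsold neighbor $i$. The offer succeeds independently with probability $p_{it}$, in which case $i$ is *sold* and earns $r_i$. Otherwise $i$ stays available. In both cases $t$ leaves.

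Edges with $p_{it}r_i=0$ affect neither the optimum nor the reward of the algorithms below, so we assume that all rewards and edge probabilities are positive.

Let $\mathrm{ALG}$ be the algorithm's expected reward. Let $\mathrm{OPT}$ be the expected reward of the best *fully offline* policy. Such a policy knows the instance and may visit the arrivals in any adaptively chosen order, but it learns an outcome only by making the offer. The *clairvoyant* benchmark of [GU] must follow the arrival order, so it is at most $\mathrm{OPT}$.

**Perturbed Greedy** [AGKM, GU]. Draw independent uniform $y_i\in[0,1]$. Offer each arrival $t$ the unsold neighbor maximizing $p_{it}r_i(1-e^{y_i-1})$.

**Theorem 1** (the main theorem of [GU]). *Suppose the probabilities are decomposable: $p_{it}=a_ib_t$ on every edge, for positive numbers $a_i,b_t$. Then Perturbed Greedy satisfies*
$$\mathrm{ALG}\ge(1-1/e)\,\mathrm{OPT}.$$
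*No online algorithm achieves a larger ratio against either benchmark.*

**Fully Adaptive** [GU]. Let the *load* $\ell_i$ be the sum of the probabilities of the failed offers of $i$ so far. Offer each arrival $t$ the unsold neighbor maximizing $p_{it}r_i\,g(\ell_i)$, where
$$g(x)=e^{x+1}\int_{x+1}^\infty\frac{e^{-y}}{y}\,dy .$$
Here $\gamma=g(0)=0.5963\ldots$ is the Euler–Gompertz constant.

**Theorem 2.** *For arbitrary probabilities with $p=\max p_{it}$, Fully Adaptive satisfies*
$$\mathrm{ALG}\ge\frac{\gamma}{1+2p}\,\mathrm{OPT}.$$

Theorem 2 of [GU] gives the ratio $0.596\,(1-\eta\sqrt p)$ for $p\le0.38$ and an unspecified constant $\eta$. Ours implies it with $\eta=2$.

### Previous proofs

When all probabilities are 1, Theorem 1 is due to Karp, Vazirani and Vazirani [KVV] and, with weights, to Aggarwal, Goel, Karande and Mehta [AGKM]. Mehta and Panigrahi [MP] introduced stochastic rewards. We know of three earlier proofs of the ratio $1-1/e$ in that model.

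- **Goyal and Udwani [GU]** introduce a linear program indexed by sample paths, prove weak duality for it, and couple it to the algorithm. They establish dual feasibility by a monotonicity lemma and a separate alternating-path lemma.
- **Huang et al. [H+]** reprove the case of equal probabilities, against the clairvoyant benchmark, by a primal–dual analysis of a stochastic configuration LP.
- **Udwani [U24]** gives the simplest earlier proof that we know. He removes the factors $b_t$ by sampling a coin for each arrival, and removes the factors $a_i$ by sampling geometric capacities. He then applies, as a black box, the theorem that Perturbed Greedy is $(1-1/e)$-competitive for $b$-matching with unknown capacities [AS, V].

For vanishing probabilities, [H+] obtain the larger constant $0.611$ against the weaker clairvoyant benchmark, with a different variant of the algorithm. For arbitrary probabilities, Udwani [U26] recently obtained $0.591$ without weights and $0.531$ with weights. We do not improve these constants.

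### What is new

Our proof of Theorem 1 compares the algorithm and the optimum separately with one quantity: the probability that a resource has a successful edge into a given set of arrivals. Its only combinatorial step is that omitting one map from a composition of monotone, shrinking set maps can only enlarge the result.

This replaces both reductions of [U24] and the theorem they reduce to. In fact, the same argument proves that theorem. It also bounds an LP whose value can strictly exceed that of the path-based program of [GU]. Both points are shown in Section 3.

Our proof of Theorem 2 needs none of the truncation, approximation lemmas, counterfactual effort thresholds or two-variable minimization of [GU].

We borrow the following ideas.

- Running Ranking resource by resource goes back to [KVV].
- The split of each reward is that of Devanur, Jain and Kleinberg [DJK]; see also [EFFS].
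- The density cancellation is familiar from first-price auctions [ST]. Hartline [Ha] connected that theory to Ranking.
- The subset inequalities (2) appear in query–commit matching [GKS], and the function $f_i$ below also appears in [H+].
- Exponential budgets are from [MP]. Sharing budgets between the two policies is from [GU].

No result from these papers is assumed.

## 2. Proof of Theorem 1

Write $\alpha=1-1/e$. Toss all coins in advance: each edge $(i,t)$ is *live* independently with probability $p_{it}$, and an offer succeeds exactly when its edge is live. A policy's decision to make an offer is independent of that edge's coin. For $F\subseteq T$, define the increasing set function
$$f_i(F)=\Pr[\,i\text{ has a live edge into }F\,].$$

### Step 1: the optimum

Let $x_{it}$ be the probability that the optimal policy offers $i$ to $t$, with $x_{it}=p_{it}=0$ for non-edges. Then
$$\mathrm{OPT}=\sum_{i,t}r_ip_{it}x_{it},\qquad \sum_i x_{it}\le1\quad\text{for every }t. \tag{1}$$
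Moreover,
$$\sum_{t\in F}p_{it}x_{it}\le f_i(F)\qquad\text{for every }i\text{ and every }F\subseteq T. \tag{2}$$
Indeed, the left side is the probability that $i$ is sold to a member of $F$, and such a sale needs a live edge into $F$. From now on the $x_{it}$ are just fixed numbers.

### Step 2: the algorithm

Call $s_i=a_ir_i(1-e^{y_i-1})$ the *score* of $i$. The factor $b_t$ is common to all edges at $t$, so each arrival is offered its unsold neighbor of highest score. Ties have probability zero.

Let $w_t$ be the score of the resource offered to $t$, or $0$ if there is none. For $z>0$, define the random set
$$F_z=\{t:w_t\le z\}.$$
Let $\sigma_i(z)$ be the probability that $i$ is sold when its score is fixed to $z$ and everything else stays random.

**Lemma.** $\sigma_i(z)\ge\mathbb E\,f_i(F_z)$, *where the expectation is over the ordinary, unconditioned run.*

*Proof.* Fix the coins and scores, and list the algorithm's offers resource by resource, in decreasing order of score. Resource $j$ *faces* the set $F$ of arrivals that are not offered a resource of higher score. It is offered to its neighbors in $F$, in arrival order, until it meets a live edge. So $j$ is sold exactly when it has a live edge into $F$, and the next resource faces
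$$\Phi_j(F)=\{t\in F:\ (j,t)\notin E,\text{ or }j\text{ has a live edge to some }t'\in F\text{ with }t'<t\}.$$
This formula shows that $\Phi_j(F)\subseteq F$, and that enlarging $F$ can only enlarge $\Phi_j(F)$.

The set $F_z$ is obtained from $T$ by applying, in order, the maps $\Phi_j$ with $s_j>z$. Omit $\Phi_i$ if it occurs, and call the result $F'$. By the two properties just noted, $F'\supseteq F_z$.

The set $F'$ depends neither on the score of $i$ nor on the coins of its edges. If the score of $i$ is reset to $z$, then $F'$ is the set that $i$ faces. Therefore
$$\sigma_i(z)=\mathbb E f_i(F')\ge\mathbb E f_i(F_z).\qquad\square$$

Applying (2) to each realization of $F_z$, the lemma gives
$$\sigma_i(z)\ \ge\ a_i\sum_t b_tx_{it}\Pr[w_t\le z]. \tag{3}$$

### Step 3: adding up

Split the reward of each sale as
$$r_i=\frac{s_i}{a_i}+\frac{a_ir_i-s_i}{a_i}.$$
An offer of $i$ to $t$ yields a first part of expected value $p_{it}s_i/a_i=b_tw_t$.

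For the second part, note that $|ds_i/dy_i|=a_ir_i-s_i$. Thus $s_i$ has density $1/(a_ir_i-z)$ on $(0,\alpha a_ir_i)$, and this cancels the numerator. Hence
$$\mathrm{ALG}=\sum_t b_t\,\mathbb E w_t+\sum_i\frac1{a_i}\int_0^{\alpha a_ir_i}\sigma_i(z)\,dz.$$

Now insert (3) and use
$$\int_0^c\Pr[w_t\le z]\,dz=\mathbb E\max\{c-w_t,0\}\ge c-\mathbb Ew_t.$$
Together with (1), this gives
$$
\begin{aligned}
\mathrm{ALG}
&\ge\sum_t b_t\,\mathbb Ew_t+\sum_{i,t}b_tx_{it}\,(\alpha a_ir_i-\mathbb Ew_t)\\
&=\alpha\,\mathrm{OPT}+\sum_t b_t\,\mathbb Ew_t\Big(1-\sum_ix_{it}\Big)\\
&\ge\alpha\,\mathrm{OPT}.\qquad\blacksquare
\end{aligned}
$$

### The ratio is best possible

We include the classical example of [KVV] for completeness. Take $n$ resources and $n$ arrivals, with all rewards and probabilities equal to 1. For a uniformly random ordering $\pi$ of the resources, join arrival $t$ to $\pi(t),\dots,\pi(n)$. Both benchmarks equal $n$.

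Given everything an online algorithm knows at time $t$, the order in $\pi$ of these $n-t+1$ neighbors is uniform. So the algorithm sells $\pi(k)$ with probability at most
$$\min\Big\{1,\ \sum_{t\le k}\frac1{n-t+1}\Big\}\le\min\Big\{1,\ \ln\frac n{n-k}\Big\}.$$
As $n\to\infty$, the average of the right side over $k$ tends to $\int_0^1\min\{1,\ln(1/u)\}\,du=1-1/e$. $\blacksquare$

## 3. Two consequences of the proof

### A stronger benchmark

Let $\mathrm{LP}$ be the maximum of $\sum_{i,t} r_ip_{it}x_{it}$ over all $x\ge0$ supported on $E$ that satisfy (2) and $\sum_i x_{it}\le1$ for every $t$. Steps 2 and 3 used nothing else about $x$. They therefore prove
$$\mathrm{ALG}\ge(1-1/e)\,\mathrm{LP}.$$

This includes the bound of [GU] against their path-based program. That program has a variable $x^\omega_{it}\ge0$ for each edge and each outcome $\omega$ of the coins, and the variable may not depend on the coin of $(i,t)$. Writing $X_{it}$ for the indicator that $(i,t)$ is live, it maximizes $\mathbb E\sum_{i,t} r_iX_{it}x^\omega_{it}$ subject to
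$$\sum_i x^\omega_{it}\le1,\qquad \sum_t X_{it}x^\omega_{it}\le1.$$
The averages $x_{it}=\mathbb E\,x^\omega_{it}$ are feasible for $\mathrm{LP}$ and have the same value. In particular, (2) holds because $\sum_{t\in F}X_{it}x^\omega_{it}$ is at most 1 and vanishes unless $i$ has a live edge into $F$.

The two values can differ. Take two resources of reward 1, each with one private arrival, and a third arrival adjacent to both. Let all probabilities be $1/2$. Putting $x=1$ on the private edges and $x=1/2$ on the others shows that $\mathrm{LP}\ge3/2$. The path-based program is at most the expected size of a maximum matching of live edges, which is $3/2-1/16$.

### Capacities

Suppose resource $i$ may be sold $c_i$ times, earning $r_i$ each time and keeping a single score throughout. Make three changes in Section 2:

- Let $f_i(F)=\mathbb E\min\{c_i,\ \text{number of live edges from }i\text{ into }F\}$.
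- Replace the probability that $i$ is sold by its expected number of sales.
- In the definition of $\Phi_j$, require at least $c_j$ live edges to earlier members of $F$.

The rest of the proof is unchanged, and the ratio is again $1-1/e$. The algorithm does not need to know $c_i$ until it is exhausted. With all probabilities equal to 1, this is the $b$-matching theorem of [AS, V] that [U24] takes as its input.

## 4. Proof of Theorem 2

Differentiating the definition of $g$ gives
$$g(x)-g'(x)=\frac1{1+x}.$$
The equivalent formula $g(x)=\int_0^\infty\frac{e^{-u}}{1+x+u}\,du$ shows that $g$ is positive, decreasing and convex. Hence, for $\ell\ge0$ and $0\le q\le1$,
$$g(\ell)-(1-q)\,g(\ell+q)\ \le\ -q\,g'(\ell)+q\,g(\ell)\ =\ \frac q{1+\ell}. \tag{4}$$

### Step 1: shared budgets

Give each resource an independent hidden budget $B_i$, exponentially distributed with mean 1. Define the *hazard* of an offer of probability $q$ to be $-\ln(1-q)$. It is at least $q$, and is infinite if $q=1$. Declare $i$ sold as soon as the total hazard of its offers reaches $B_i$.

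A policy's history constrains each budget separately. For an unsold resource $i$, it says only that $B_i$ exceeds the hazard accumulated so far. By memorylessness, the excess is again exponential with mean 1. So the next offer of probability $q$ succeeds with conditional probability exactly $q$, and the budgets simulate the model exactly.

Run the algorithm and the optimal policy with the same budgets. We use two facts.

**(a)** The probabilities of the optimal policy's offers of $i$ sum to at most $B_i+p$. This holds because every offer before the last one failed.

**(b)** Given the algorithm's complete history, an unsold resource with final load $\ell_i$ has expected budget at least $1+\ell_i$. This holds because its accumulated hazard is at least $\ell_i$ and the excess has mean 1.

### Step 2: a potential

At each moment of the algorithm's run, let $g_i=g(\ell_i)$ if $i$ is unsold, and $g_i=0$ otherwise. This quantity decreases from $\gamma$ to a final value $\bar g_i$. Define
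$$\Psi=\sum_i r_i\,(1+p+\ell_i)\,g_i .$$

Let $u_t$ be the value $p_{it}r_ig(\ell_i)$ of the algorithm's offer to $t$, or $0$ if there is none. By the greedy rule, $u_t\ge p_{it}r_i\bar g_i$ for every edge $(i,t)$. Equivalently,
$$\gamma\,p_{it}r_i\le u_t+p_{it}r_i(\gamma-\bar g_i).$$

Sum this over the optimal policy's offers, which use each arrival at most once, and take expectations. Using first (a) with $\gamma-\bar g_i\ge0$, and then (b) with $\mathbb EB_i=1$, we obtain
$$
\begin{aligned}
\gamma\,\mathrm{OPT}
&\le\mathbb E\sum_tu_t+\sum_ir_i\,\mathbb E\big[(B_i+p)(\gamma-\bar g_i)\big]\\
&\le\mathbb E\Big[\sum_tu_t+\Psi_{\rm start}-\Psi_{\rm end}\Big].
\end{aligned}
\tag{5}
$$

### Step 3: one offer

Condition on the algorithm's history before arrival $t$. Suppose it offers a resource $i$ of load $\ell$, with success probability $q\le p$. Then $u_t$ plus the expected decrease of $\Psi$ equals
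$$
\begin{aligned}
&r_i\big[\,q\,g(\ell)+(1+p+\ell)\,g(\ell)-(1-q)(1+p+\ell+q)\,g(\ell+q)\,\big]\\
&\qquad=r_i\,(1+\ell+p+q)\,\big[g(\ell)-(1-q)\,g(\ell+q)\big]\\
&\qquad\le(1+2p)\,q\,r_i ,
\end{aligned}
$$
where the last line uses (4).

The expected reward of the offer is $qr_i$, and an arrival with no offer contributes zero to both sides. Summing over the arrivals bounds the right side of (5) by $(1+2p)\,\mathrm{ALG}$. Hence $\gamma\,\mathrm{OPT}\le(1+2p)\,\mathrm{ALG}$. $\blacksquare$
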